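\documentclass[12pt,headings=big]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\addtokomafont{title}{\rmfamily\itshape}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\fX}{\mathcal{X}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\diam}{\operatorname{diam}}

\title{High-temperature spectral gaps without perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Kloeckner's effective spectral gap theorems for transfer operators of intermittent maps, with H\"older or bounded $p$-variation potentials. The stable hyperplane is written down directly: it consists of the functions none of whose iterates has a definite sign. The tools are a Leibniz inequality, the connectedness of the real line and a geometric series. The bounds improve as well. Keeping a spectral gap with constant $1$, the admissible Lipschitz constant for Pomeau--Manneville maps goes from $0.0014$ to $0.077$, and the admissible total variation for $2$-to-$1$ unimodal maps goes from $0.0069$ to $0.2$.
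\end{abstract}

\section{Introduction}

A neutral fixed point can slow the mixing of an otherwise expanding map down to a polynomial rate. This does not happen for the measures attached to potentials close enough to a constant: Castro and Varandas \cite{CV} showed, using Birkhoff cones, that the transfer operator then has a spectral gap. Kloeckner \cite{K:HT} obtained explicit radii for this ``high-temperature'' regime, uniform over large classes of maps.

His proof establishes the gap for the zero potential, and then transports it to nearby potentials by an effective perturbation theorem. That theorem carries the difficulty. It is proved in a separate article \cite{K:pert}, from the implicit function theorem and differential inequalities for the norms of the spectral projection and of the reduced resolvent.

We show that the perturbation step can be removed, because the estimate that settles the zero potential can be applied to the weighted operator itself. The resulting argument (Proposition~\ref{prop:main}) takes about a page. It needs no compactness, fixed point theorem, projective metric or optimal transport.

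\paragraph{Transfer operators.}
Let $T:\Omega\to\Omega$ be a map with inverse branches $b_1,\dots,b_k:\Omega\to\Omega$. By this we mean that $k\ge2$, that the $b_j$ are Borel, and that $T^{-1}(x)=\{b_1(x),\dots,b_k(x)\}$ outside a countable set of points $x$. As in \cite{K:HT}, the transfer operator of a potential $\varphi:\Omega\to\mathbb{R}$ is
\[
\LL_\varphi f(x)=\frac1k\sum_{j=1}^k e^{\varphi(b_j(x))}f(b_j(x)),
\qquad\text{so that}\qquad \LL_\varphi f=\LL_0(e^\varphi f).
\]
Only the branches enter the proofs. Spectral gaps and their constants are defined in Section~\ref{sec:gap}.

\paragraph{Intermittent maps.}
We first state the results in two model cases. For $q>0$, the Pomeau--Manneville map $T_q$ of $[0,1]$ equals $x(1+(2x)^q)$ on $[0,\frac12)$ and $2x-1$ on $[\frac12,1]$.

\begin{theo}\label{theo:PM}
Let $q>0$. If $\Lip(\varphi)\le0.14$, then the transfer operator $\LL_\varphi$ of $T_q$ has a spectral gap on $\Lip([0,1])$. If $\Lip(\varphi)\le0.077$, it has one with constant $1$.
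\end{theo}

\begin{theo}\label{theo:unimodal}
Let $T$ be a continuous map of $[a,b]$ that sends $[a,c]$ increasingly, and $[c,b]$ decreasingly, onto $[a,b]$. If $\BV(\varphi)\le0.34$, then $\LL_\varphi$ has a spectral gap on $\BV([a,b])$. If $\BV(\varphi)\le0.2$, it has one with constant $1$.
\end{theo}

The corresponding thresholds in \cite{K:HT} are $0.0014$ and $0.0069$. The general statements are Theorems~\ref{theo:Hol} and~\ref{theo:BV} below. They contain Theorems~3.3 and~4.2 of \cite{K:HT}, for the same maps, spaces and norms. In Section~\ref{sec:measure} we check that on a compact space the eigenform is a probability measure, which gives the form of spectral gap used in \cite{GKLM}.

\paragraph{Earlier work.}
Several ingredients are borrowed. The two estimates on $\LL_0$ in Sections~\ref{sec:Hol} and~\ref{sec:BV} are those of \cite{K:HT}. The idea of bounding a function that changes sign by its seminorm, and the way the two halves of the norm are weighed in Step~4 below, come from Lemma~2.3 of that article, where they are applied to $\LL_0$. Combining branch contraction with a Leibniz inequality is the usual Doeblin--Fortet/Lasota--Yorke computation, and also underlies the cone invariance in \cite{CV}. Describing a stable space as the set of vectors whose orbits avoid a cone is familiar from hyperbolic dynamics, and our Step~2 is a shooting argument. The contribution of this note is to see that these ingredients suffice.

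Longer arguments reach potentials that we do not cover. For interval maps, see Hofbauer and Keller \cite{HK}, who work under the condition $\sup\varphi-\inf\varphi<h_{\mathrm{top}}(T)$, and Li and Rivera-Letelier \cite{LRL}. For coupling methods, see Kloeckner \cite{K:OT} and, in the language of penalized Markov processes, Champagnat, Strickler and Villemonais \cite{CSV}. Our numerical bounds are therefore to be compared with those of \cite{K:HT} only.

\section{Banach spaces and a spectral gap criterion}

\subsection{Two seminorms}

Throughout, $\Omega$ has at least two points and $(\fX,V)$ is one of the following spaces of real functions, together with a seminorm.
\begin{itemize}
\item $\Omega$ is a metric space of finite diameter, $\alpha\in(0,1]$, $\fX=\Hol_\alpha(\Omega)$ and
\[
V(f)=(\diam\Omega)^\alpha\Hol_\alpha(f),\qquad
\Hol_\alpha(f)=\sup_{x\ne y}\frac{|f(x)-f(y)|}{d(x,y)^\alpha}.
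\]
\item $\Omega$ is a compact interval, $p\in[1,\infty)$, $\fX=\BV_p(\Omega)$ and
\[
V(f)=\BV_p(f)=\sup_{x_0<\dots<x_n}\Big(\sum_{i=1}^n|f(x_i)-f(x_{i-1})|^p\Big)^{1/p}.
\]
\end{itemize}
We write $\Lip=\Hol_1$ and $\BV=\BV_1$. In both cases $\fX=\{f: V(f)<\infty\}$ is a Banach space for the norm $\|f\|=\|f\|_\infty+V(f)$, the seminorm vanishes on constants, and
\begin{equation}\label{eq:osc}
\sup f-\inf f\le V(f).
\end{equation}
If $\varphi\in\fX$ satisfies $0\le\varphi\le v$, then for all $f\in\fX$ and $x,y\in\Omega$,
\[
|e^{\varphi(x)}f(x)-e^{\varphi(y)}f(y)|
\le e^v\big(|f(x)-f(y)|+\|f\|_\infty|\varphi(x)-\varphi(y)|\big).
\]
For either seminorm (using Minkowski's inequality for the second) this gives
\begin{equation}\label{eq:Leibniz}
V(e^\varphi f)\le e^v\big(V(f)+V(\varphi)\|f\|_\infty\big).
\end{equation}

\subsection{Spectral gaps}\label{sec:gap}

We use the definition of \cite{K:HT}. A bounded operator $\LL$ on $\fX$ has a \emph{spectral gap} of \emph{size} $\delta\in(0,1)$ with \emph{constant} $C$ if there are an eigenfunction $h$ with eigenvalue $\lambda>0$ and a closed $\LL$-invariant subspace $G$ such that $\fX=\langle h\rangle\oplus G$ and
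\[
\|\LL^nf\|\le C\lambda^n(1-\delta)^n\|f\|\qquad\text{for all } f\in G,\ n\ge0.
\]

\subsection{The criterion}

\begin{prop}\label{prop:main}
Let $\theta\in(0,1)$ be such that
\begin{equation}\label{eq:contraction}
V(\LL_0f)\le\theta V(f)\qquad\text{for all } f\in\fX.
\end{equation}
Let $\varphi\in\fX$ and set $\rho=\theta e^{2V(\varphi)}$.
\begin{enumerate}
\item If $\rho<1$, then $\LL_\varphi$ has a spectral gap of size $1-\rho$ with constant $2$.
\item If $\rho<\frac{1+\theta}2$, then $\LL_\varphi$ has a spectral gap of size $1-\frac{2\rho}{1+\theta}$ with constant $1$.
\end{enumerate}
In both cases $\inf h>0$, and $G$ is the kernel of a linear form $\nu$ such that $\nu\circ\LL_\varphi=\lambda\nu$ and $\inf f\le\nu(f)\le\sup f$ for all $f\in\fX$.
\end{prop}

\begin{proof}
Assume $\rho<1$, and write $\LL=\LL_\varphi$ and $v=V(\varphi)$. Adding a constant to $\varphi$ multiplies $\LL$ by a positive number, so we may assume $\inf\varphi=0$. Then $0\le\varphi\le v$ by \eqref{eq:osc}, and \eqref{eq:Leibniz} gives
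\begin{equation}\label{eq:product}
\|e^\varphi f\|\le e^v(1+v)\|f\|\le e^{2v}\|f\|.
\end{equation}
In particular $\LL$ is bounded. Since $e^\varphi\ge1$, we also have
\begin{equation}\label{eq:inf}
f\ge0\quad\Longrightarrow\quad\inf\LL f\ge\inf f.
\end{equation}
Call $f$ \emph{balanced} if $\inf f\le0\le\sup f$. For such a function, \eqref{eq:osc}, \eqref{eq:contraction} and \eqref{eq:Leibniz} yield
\begin{equation}\label{eq:key}
\|f\|_\infty\le V(f)\qquad\text{and}\qquad
V(\LL f)\le\theta e^v(1+v)V(f)\le\rho V(f).
\end{equation}

\emph{Step 1: the stable space.} Set
\[
G=\{f\in\fX:\ \LL^nf\text{ is balanced for all }n\ge0\}.
\]
The complement of $G$ is $U\cup(-U)$, where $U$ is the open set of those $f$ such that $\inf\LL^nf>0$ for some $n\ge0$. By \eqref{eq:inf}, the iterates of an element of $U$ eventually stay above a positive constant. Hence $U$ and $-U$ are disjoint, and the iterates of their elements do not tend to $0$. On the other hand, iterating \eqref{eq:key} gives
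\begin{equation}\label{eq:decay}
\|\LL^nf\|\le2V(\LL^nf)\le2\rho^nV(f)\qquad\text{for all } f\in G.
\end{equation}
Thus $G=\{f:\LL^nf\to0\}$, which shows that the closed invariant set $G$ is a linear subspace.

\emph{Step 2: the eigenform.} Let $f\in\fX$. The function $f-t\one$ lies in $U$ when $t<\inf f$, and in $-U$ when $t>\sup f$. As $\mathbb{R}$ is connected, it lies in $G$ for some $t\in[\inf f,\sup f]$. This $t$ is unique because $\one\notin G$; call it $\nu(f)$. Then $\nu$ is a continuous linear form with kernel $G$. Set $\lambda=\nu(\LL\one)$, so that $\lambda\ge\inf\LL\one\ge1$. Since $\LL(f-\nu(f)\one)\in G$, we have $\nu(\LL f)=\lambda\nu(f)$.

\emph{Step 3: the eigenfunction.} The increments of the sequence $\lambda^{-n}\LL^n\one$ are $\lambda^{-n-1}\LL^n(\LL\one-\lambda\one)$, and $\LL\one-\lambda\one\in G$. By \eqref{eq:decay} their norms are summable, so the sequence converges in $\fX$ to a function $h\ge0$ with $\LL h=\lambda h$ and $\nu(h)=1$. In particular $\fX=\langle h\rangle\oplus G$. Being nonnegative and outside $G$, the function $h$ lies in $U$; as $\LL^nh=\lambda^nh$, this means $\inf h>0$. With \eqref{eq:decay} and $\lambda\ge1$, the first item follows.

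\emph{Step 4: constant $1$.} For $f\in G$ the function $\LL f$ is balanced, so
\[
(1-\theta)\|\LL f\|_\infty\le(1-\theta)V(\LL f).
\]
Adding $2\theta\|\LL f\|_\infty+(1+\theta)V(\LL f)$ to both sides, and then using \eqref{eq:contraction} and \eqref{eq:product}, we get
\begin{align*}
(1+\theta)\|\LL f\|&\le2\theta\|\LL f\|_\infty+2V(\LL f)\\
&\le2\theta\|e^\varphi f\|_\infty+2\theta V(e^\varphi f)\ \le\ 2\rho\|f\|.
\end{align*}
Since $G$ is invariant and $\lambda\ge1$, this proves the second item.
\end{proof}

\begin{rema}\label{rema:compare}
The two items apply when $V(\varphi)<\frac12\log\frac1\theta$ and when $V(\varphi)<\frac12\log\frac{1+\theta}{2\theta}$, respectively. Both main theorems of \cite{K:HT} assume $V(\varphi)\le r(\theta)$, where
\[
r(\theta)=\frac23\log\Big(1+\frac{(1-\theta)^2}{16(1+\theta)}\Big).
\]
From $1-\frac1t\le\log t\le t-1$ we obtain
\[
r(\theta)\le\frac{(1-\theta)^2}{24(1+\theta)}
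=\frac{1-\theta}{12}\cdot\frac{1-\theta}{2(1+\theta)}
\le\frac{1-\theta}{12}\cdot\frac12\log\frac{1+\theta}{2\theta}.
\]
So our radius for constant $1$ is at least $12/(1-\theta)$ times $r(\theta)$.
\end{rema}

It remains to verify \eqref{eq:contraction} for the two classes of maps.

\section{H\"older potentials and average contraction}\label{sec:Hol}

Here $(\Omega,d)$ is any metric space of finite diameter; it need not be complete or separable.

\begin{defi}[\cite{K:HT}]
Let $\alpha\in(0,1]$ and $\theta\in(0,1)$. A map is of \emph{class $H(\alpha,\theta)$} if it has inverse branches $b_1,\dots,b_k$ such that each pair $x,y\in\Omega$ admits a permutation $\sigma$ of $\{1,\dots,k\}$ with
\[
\frac1k\sum_{j=1}^k d\big(b_j(x),b_{\sigma(j)}(y)\big)^\alpha\le\theta\,d(x,y)^\alpha.
\]
\end{defi}

\begin{theo}\label{theo:Hol}
Let $T$ be of class $H(\alpha,\theta)$. The operator $\LL_\varphi$ has a spectral gap on $\Hol_\alpha(\Omega)$ whenever
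\[
\Hol_\alpha(\varphi)<\frac1{2(\diam\Omega)^\alpha}\log\frac1\theta,
\]
and it has one with constant $1$ whenever
\[
\Hol_\alpha(\varphi)<\frac1{2(\diam\Omega)^\alpha}\log\frac{1+\theta}{2\theta}.
\]
\end{theo}

By Remark~\ref{rema:compare}, this contains \cite[Theorem~3.3]{K:HT}, whose hypothesis is $\Hol_\alpha(\varphi)\le r(\theta)/(\diam\Omega)^\alpha$.

\begin{proof}
Given $x,y\in\Omega$ and the corresponding $\sigma$,
\[
|\LL_0f(x)-\LL_0f(y)|\le\frac1k\sum_{j=1}^k\big|f(b_j(x))-f(b_{\sigma(j)}(y))\big|
\le\theta\Hol_\alpha(f)\,d(x,y)^\alpha.
\]
This is \eqref{eq:contraction}, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:PM}]
The branch $b_1$ is the inverse of the map $x\mapsto x(1+(2x)^q)$ from $[0,\frac12]$ onto $[0,1]$, whose derivative is at least $1$. So $b_1$ is $1$-Lipschitz, while $b_2(x)=(1+x)/2$. Hence $T_q$ is of class $H(1,\frac34)$. Finally, $\frac12\log\frac43>0.14$ and $\frac12\log\frac76>0.077$.
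\end{proof}

\section{Bounded $p$-variation potentials and monotone branches}\label{sec:BV}

Here $\Omega$ is a compact interval and $p\in[1,\infty)$.

\begin{defi}[\cite{K:HT}]
A map is of \emph{class $V$} if it has monotone inverse branches $b_1,\dots,b_k$ taking their values in intervals $I_1,\dots,I_k$ whose interiors are pairwise disjoint.
\end{defi}

\begin{theo}\label{theo:BV}
Let $T$ be of class $V$ with $k$ branches. The operator $\LL_\varphi$ has a spectral gap on $\BV_p(\Omega)$ whenever
\[
\BV_p(\varphi)<\frac{\log k}{2p},
\]
and it has one with constant $1$ whenever
\[
\BV_p(\varphi)<\frac12\log\frac{k^{1/p}+1}2.
\]
\end{theo}

The hypothesis of \cite[Theorem~4.2]{K:HT} is
\[
\BV_p(\varphi)\le\frac23\log\Big(1+\frac{(k^{1/p}-1)^2}{16k^{1/p}(k^{1/p}+1)}\Big)=r(k^{-1/p}),
\]
so that result follows too, by Remark~\ref{rema:compare}.

\begin{proof}
Let $x_0<\dots<x_n$ be points of $\Omega$, and let $J_{ij}$ be the open interval between $b_j(x_{i-1})$ and $b_j(x_i)$. The $J_{ij}$ are pairwise disjoint, because $b_j$ is monotone and $J_{ij}$ lies in the interior of $I_j$. If we list the endpoints of the nonempty ones in increasing order, each nonempty $J_{ij}$ therefore joins two consecutive points of the list. By convexity of $t\mapsto|t|^p$,
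\[
\sum_{i=1}^n|\LL_0f(x_i)-\LL_0f(x_{i-1})|^p
\le\frac1k\sum_{i,j}\big|f(b_j(x_i))-f(b_j(x_{i-1}))\big|^p
\le\frac1k\BV_p(f)^p.
\]
This is \eqref{eq:contraction} with $\theta=k^{-1/p}$, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:unimodal}]
The map is of class $V$ with $I_1=[a,c]$ and $I_2=[c,b]$. Take $k=2$ and $p=1$, and note that $\frac12\log2>0.34$ and $\frac12\log\frac32>0.2$.
\end{proof}

\section{From eigenform to eigenmeasure}\label{sec:measure}

The theorems are now proved. Two other formulations of the spectral gap are considered in \cite{K:HT}, and both follow from our construction.

The first asks for a decomposition $\LL_\varphi=\lambda\mathrm{P}+\mathrm{R}$, where $\mathrm{P}$ is a projection of rank one, $\mathrm{PR}=\mathrm{RP}=0$ and $\|\mathrm{R}^n\|=O(\lambda^n(1-\delta)^n)$. It suffices to take $\mathrm{P}f=\nu(f)h$, since then $\mathrm{R}^n=\LL_\varphi^n(\mathrm{Id}-\mathrm{P})$ for $n\ge1$.

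The second, used in \cite{GKLM}, asks that $G$ be the kernel of an eigenprobability. For compact $\Omega$, it is deduced in \cite{K:HT} from a general equivalence theorem. We do not need that theorem, as a direct check is available.

\begin{prop}
If $\Omega$ is compact, the form $\nu$ of Proposition~\ref{prop:main} is integration against a Borel probability measure.
\end{prop}

\begin{proof}
We have $|\nu(f)|\le\|f\|_\infty$ and $\nu(\one)=1$. In the H\"older case, the Hahn--Banach and Riesz theorems represent $\nu$ by a signed measure whose total variation and total mass both equal $1$, that is, by a probability measure.

Now let $\fX=\BV_p([a,b])$, and keep the normalization $\inf\varphi=0$. The formula
\[
\nu_n(f)=\frac{\LL^nf(a)}{\LL^n\one(a)}
\]
defines a finitely supported probability measure. Since $\LL^n\one\ge1$, applying \eqref{eq:decay} to $f-\nu(f)\one$ gives $|\nu_n(f)-\nu(f)|\le2\rho^nV(f)$. The distribution functions of the $\nu_n$ thus converge uniformly to $t\mapsto\nu(\one_{[a,t]})$. This limit is then nondecreasing and right-continuous, so it is the distribution function of a probability measure $m$ on $[a,b]$.

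Uniform convergence passes to left limits, so we also have $m([a,t))=\nu(\one_{[a,t)})$. Hence $m$ and $\nu$ agree on step functions. A function of bounded $p$-variation has one-sided limits everywhere and is therefore a uniform limit of step functions. It follows that $m$ and $\nu$ agree on $\fX$.
\end{proof}

\end{document}
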